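# Solar and atmospheric parameter uncertainties in the measurement of δ: an analytic solution of the multi-parameter fit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how the errors on all the other oscillation parameters, acting together, affect the measurement of $\delta$ in $\nu_\mu\leftrightarrow\nu_e$ appearance. The analysis assumes Gaussian errors and holds for any flux, baseline, matter profile and binning. Up to a remainder that we bound, the fit is a least-squares problem on a four-dimensional light cone. For this problem we prove three results. First, for arbitrary data there are at most two local minima for each mass ordering and $\theta_{23}$-octant, so the degeneracy is never more than eightfold. The profile in $\delta$ follows from a quartic equation. Second, the loss of sensitivity is given by a $2\times2$ matrix formula, with an error bound that also covers the intrinsic clone. The formula yields necessary and sufficient conditions on the precision of the atmospheric parameters. Third, there is a test of CP conservation whose null distribution does not depend on the true mixing angles.

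## 1. Introduction

Five of the six three-family oscillation parameters are now known to a few percent or better [1, 2]. The normal ordering is favoured, while the $\theta_{23}$-octant and the phase $\delta$ remain undetermined. Measuring $\delta$ is a main task of DUNE and Hyper-Kamiokande. It is complicated by correlations and by degenerate solutions, or *clones*. For two event rates at fixed external parameters these form the eightfold degeneracy [3, 4].

Donini, Meloni and Rigolin [5] studied what happens when the external parameters are not fixed. They freed one parameter at a time in numerical fits at three facilities. They found that the solar errors are harmless, whereas the atmospheric errors displace the clones and bring in new ones. They concluded that the fixed-parameter sensitivity is recovered only with a precision like that expected from T2K-I.

Numerical marginalization over all the parameters [6] has since become standard, and the roles of $\theta_{23}$ [7, 8] and of the solar sector [9] have been examined in detail. Numerical results, however, apply to the setups and input values simulated. Analytic results are mostly local in parameter space [10, 11] or refer to probabilities at one energy [7, 8, 12]. It is also known that the distribution of the usual $\Delta\chi^2(\delta)$ is non-standard [13] and depends on the true $\theta_{23}$ [14].

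Two earlier works are closest to ours. Ge, Hagiwara and Rott [15] used the exact factorization of $\theta_{23}$ and $\delta$ (see also [16]) to write the appearance rates as linear functions of $\sin2\theta_{23}\cos\delta$, $\sin2\theta_{23}\sin\delta$ and $\cos2\theta_{23}$. Ref. [17] treats $(\theta_{23},\delta)$ as a point on a unit sphere, isolates the part of the $\theta_{23}$ dependence that $\delta$ cannot compensate, and identifies the degenerate solution as a reflection.

In this paper we enlarge that sphere to a cone, which also accommodates $\theta_{13}$, $\theta_{12}$ and $\Delta m^2_{21}$. To our knowledge, the following results are new:

- a non-perturbative bound on the error of this reduction, eqs. (4) and (10);
- a sharp bound on the number of local minima, Sect. 5;
- a formula for the loss of sensitivity with a two-sided error bound, eqs. (15) and (16), and the resulting requirement on the external precision, eq. (21);
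- a test of CP conservation that needs no calibration as a function of the mixing angles, eq. (22).

The paper is organized as follows. Sect. 2 defines the class of experiments and Sect. 3 the parameters. Sect. 4 reduces the fit to the cone, and Sect. 5 counts and locates the clones. Sect. 6 treats the solar and atmospheric uncertainties and Sect. 7 the discovery of CP violation. We conclude in Sect. 8. The two longer proofs are in Apps. A and B. No simulation is used: the numbers quoted are evaluations of the formulae.

## 2. The experimental setup

### 2.1 The event rates

We consider any collection of appearance samples. The expected number of events in bin $i$ is

$$
N_i=B_i+\sum_c\int dE\;\Phi_{ic}(E)\,|\psi_c(E)|^2 . \tag{1}
$$

The index $c$ runs over baselines and over the transitions $\nu_\mu\to\nu_e$, $\nu_e\to\nu_\mu$ and their CP conjugates, with amplitudes $\psi_c$. The functions $\Phi_{ic}\ge0$ contain fluxes, cross-sections, efficiencies and energy migration. The backgrounds $B_i$ are taken to be independent of the oscillation parameters. The matter potential $V$ may have any profile with $|V|\le V_{\max}$. This covers Super-Beams, $\beta$-Beams and the golden channel of a Neutrino Factory.

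### 2.2 The appearance amplitude

Let $\Delta m^2_{ee}=\Delta m^2_{31}-s_{12}^2\Delta m^2_{21}$ [18], and define

$$
q=s_{13}^2,\qquad \kappa=s_{12}c_{12}\frac{\Delta m^2_{21}}{2E},\qquad \mu=\cos2\theta_{12}\frac{\Delta m^2_{21}}{2E},\qquad \lambda=\frac{\Delta m^2_{ee}}{2E}. \tag{2}
$$

Up to an overall phase, the amplitude is exactly

$$
\psi=a\,u+b\,z,\qquad u=c_{13}c_{23}\,\kappa,\qquad z=s_{13}c_{13}s_{23}\,e^{\mp i\delta}, \tag{3}
$$

where the sign depends on the channel, and $a,b$ depend only on $(q,\kappa^2,\mu)$, $\lambda$ and $V$. In the usual second-order expansion [19], $a$ and $b$ are independent of $(q,\kappa^2,\mu)$. We do not expand. Instead we evaluate the exact $a,b$ at reference values of these three quantities, keep the actual $u,z$, and call the result $\psi^0$.

We prove in App. A that

$$
|\psi-\psi^0|\le\eta\equiv\tfrac16V_{\max}\,\omega A L^3\,|\Delta q|+\tfrac12KL^2\big(|\Delta\kappa^2|+\kappa\,|\Delta\mu|\big), \tag{4}
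$$

where $\Delta$ denotes the distance from the reference value and

$$
\omega^2=\lambda^2+\frac{\kappa^2}{c_{13}^2},\qquad A=\frac{u}{c_{13}}+\omega|z|,\qquad K^2=\frac{u^2}{c_{13}^2\kappa^2}+\frac{|z|^2}{s_{13}^2c_{13}^2}.
$$

The coefficients are maximized, at fixed $u,z$, along the segment that joins the two values of $(q,\kappa^2,\mu)$. At the actual values, $K=1$.

## 3. The leptonic mixing parameters

Tab. 1 gives the values used in our estimates. The proofs do not depend on them.

| Parameter | Central value | Relative $1\sigma$ error |
|---|---|---|
| $\sin^2\theta_{12}$ | 0.3047 | 1.8% |
| $\Delta m^2_{21}$ (eV²) | $7.465\times10^{-5}$ | 1.0% |
| $\sin^2\theta_{13}$ | 0.02218 | 2.5% |
| $\sin^2\theta_{23}$ | 0.491 | 4.4% |
| $\Delta m^2_{31}$ (eV²) | $2.509\times10^{-3}$ | 0.6% |

*Table 1: Normal-ordering results of Ref. [2]. Errors are one sixth of the $3\sigma$ range.*

At the first oscillation maximum we have $\lambda L=\pi$, $\kappa L=0.043$, $\mu L=0.037$ and $AL\lesssim0.39$. Simultaneous $1\sigma$ shifts then give $\eta\simeq(6+11\,V_{\max}L)\times10^{-5}$. This is $8\times10^{-5}$ at 295 km and $1.4\times10^{-4}$ at 1300 km, while $|\psi|\simeq0.2$.

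We denote reference values by a bar and set $p=u/\bar u$, $r=|z/\bar z|$. Both ratios are independent of the energy:

$$
p^2=\beta\,\frac{c_{23}^2}{\bar c_{23}^2},\qquad r^2=\alpha\,\frac{s_{23}^2}{\bar s_{23}^2}. \tag{5}
$$

Here $\alpha$ and $\beta$ are the ratios of $\sin^22\theta_{13}$ and of $(c_{13}\sin2\theta_{12}\,\Delta m^2_{21})^2$ to their reference values. Tab. 1 gives $\sigma_\alpha=2.4\%$ and $\sigma_\beta=2.2\%$.

By eq. (3), $|\psi^0|^2$ is linear in the four-vector

$$
x=(pr\cos\delta,\;pr\sin\delta,\;p^2,\;r^2),\qquad x^TJx\equiv x_3x_4-x_1^2-x_2^2=0 . \tag{6}
$$

The form $J$ has Lorentzian signature. Thus $x$ lies on a forward light cone, like the Stokes vector of polarized light, and $\delta$ is its azimuth.

## 4. Statistical approach

Let $\xi=(\xi_1,\xi_2)$ be the deviations of $\Delta m^2_{ee}$ and of the overall matter density from their central values, in units of their errors. The *complete fit* is defined by

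$$
\chi^2=\|N-N^{\rm obs}\|^2+\Pi(x_3,x_4)+|\xi|^2,\qquad \|v\|^2\equiv v^TC^{-1}v . \tag{7}
$$

The covariance $C$ is held fixed. It contains the statistical variances $\bar N_i$ and any systematic errors, so that $C\ge{\rm diag}(\bar N_i)$.

The term $\Pi$ is a Gaussian constraint on $(p^2,r^2)$, possibly zero. It represents the solar, reactor and $\nu_\mu$-disappearance information. By eq. (5), it agrees with Gaussian errors on $\alpha$, $\beta$ and $s_{23}^2$ to first order in these errors, and exactly if only $\theta_{23}$ varies. We allow a different $\Pi$ for each octant. A choice of ordering and octant will be called a *sector*.

We simplify eq. (7) in two steps.

**First step.** Replacing $\psi$ by $\psi^0$ gives rates $N^0=B+M(\xi)x$, where $M$ has four columns $M_1,\dots,M_4$. Let $\eta_i^2=\sum_c\int\Phi_{ic}\,\eta^2\,dE$. The triangle inequality gives $|\sqrt{N_i}-\sqrt{N^0_i}|\le\eta_i$, and hence

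$$
\|N-N^0\|^2\le\epsilon^2\equiv\sum_i\frac{\eta_i^2\,(2\sqrt{N_i^0}+\eta_i)^2}{\bar N_i}. \tag{8}
$$

For $N_s$ signal events, $\epsilon\approx2\sqrt{N_s}\,\eta/|\psi|$. With the values of Sect. 3 and $N_s=4000$, this is about 0.1 or less.

**Second step.** Choose a point $x_0$ in the sector, write $M=M(0)$, and replace $[M(\xi)-M]x$ by $D\xi$, the linear term of $[M(\xi)-M]x_0$. We call the result $\chi_r^2(x,\xi)$, the *reduced fit*. It is quadratic in $(x,\xi)$, so

$$
\chi_r^2(x)\equiv\min_\xi\chi_r^2(x,\xi)=\chi_0^2+(x-\hat x)^TG\,(x-\hat x). \tag{9}
$$

We assume $G>0$. Two independent rates and a non-degenerate $\Pi$ are enough for this.

Over the range of $\xi$ considered, define

$$
\gamma_1=\sup_{\xi,v}\frac{\|[M(\xi)-M]v\|}{\sqrt{v^TGv}},\qquad \gamma_2=\sup_\xi\frac{\|[M(\xi)-M]x_0-D\xi\|}{|\xi|}.
$$

Both vanish linearly with the size of the range. The $G$-distance between $x$ and $x_0$ is at most $\chi_r(x)+\chi_r(x_0)$. Moreover, $\chi_r(x)$ and $|\xi|$ are each at most $\chi_r(x,\xi)$. The triangle inequality therefore gives

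$$
|\chi-\chi_r(x,\xi)|\le\epsilon+(\gamma_1+\gamma_2)\,\chi_r(x,\xi)+\gamma_1\,\chi_r(x_0). \tag{10}
$$

For data without fluctuations and $x_0$ at the true point, the last term vanishes. The second step is optional: at each fixed $\xi$ the fit already has the form (9), with error $\epsilon$ only.

The results below concern the reduced fit, and eq. (10) transfers its confidence regions to the complete one. For a fit in $\theta_{23}$, $\delta$ and an overall signal normalization, neither step involves any approximation.

## 5. Parameter correlations and degeneracies

### 5.1 The number of clones

The classical count of eight refers to exact solutions of two equations in two unknowns. With more bins than unknowns there are in general no exact solutions, and the clones are local minima of the $\chi^2$. Their number is bounded as follows.

**Result 1.** *For any facility and any data, the function (9) has at most two strict local minima on the cone. Every region $\chi_r^2<{\rm const}$ has at most two connected components. The four sectors therefore contain at most eight solutions.*

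The proof is in App. B, together with a criterion for the existence of the second minimum.

The bound on strict minima also holds when a linear combination of $x_3$ and $x_4$ is fixed exactly, since a strict minimum survives when the constraint is replaced by a narrow Gaussian. This includes the fit in $(\theta_{23},\delta)$, for which $\bar c_{23}^2x_3+\bar s_{23}^2x_4=1$.

If a single $\Pi$ covers both octants, or if $\theta_{23}$ is unconstrained, there are at most two solutions per ordering. Appearance data alone therefore cannot produce independent intrinsic and octant ambiguities. By eq. (10), each allowed region of the complete fit lies inside a correspondingly enlarged region of the reduced fit, which has at most eight components.

The bound of two is attained. Suppose that $G$ has rank three, as for two rates and one external constraint, and that its kernel is spanned by $x_*$, with $x_*^TJx_*<0$. If $\bar x$ fits the data exactly, so does its Lorentz reflection

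$$
x'=\bar x-2\,\frac{\bar x^TJx_*}{x_*^TJx_*}\,x_* , \tag{11}
$$

and no other point of the cone does. If $x'\ne\bar x$, both minima survive a small perturbation that makes $G$ positive. When the constraint is on $x_3$, eq. (11) is the intrinsic clone of Ref. [3]. On the sphere it is the clone of Ref. [7], in the form found in Ref. [17].

### 5.2 The profile in δ

At fixed $\delta$, write $x=p^2v(t)$, with $t=r/p$ and $v(t)=(t\cos\delta,\,t\sin\delta,\,1,\,t^2)$. Define the polynomials $P_2=v^TG\hat x$ and $P_4=v^TGv$, of degrees two and four. Minimizing over $p^2\ge0$ gives

$$
\chi^2_{\rm prof}(\delta)=\chi_0^2+\hat x^TG\hat x-\max_{0\le t\le\infty}\frac{\max(P_2,0)^2}{P_4}. \tag{12}
$$

The maximum is reached at an end point or at a root of

$$
2P_2'P_4-P_2P_4'=0 . \tag{13}
$$

The $t^5$ terms cancel, so this equation is at most quartic. The marginalization can thus be done in closed form in every sector, with no starting point to choose and no minimum missed.

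## 6. Impact of parameter uncertainties on δ

In this section the data have no fluctuations, the reference values are the true ones, and we work in the true sector. The other sectors are given by eq. (12).

Let $e_\delta=(\cos\delta,\sin\delta)^T$ and $d=e_\delta-e_{\bar\delta}$. We collect the external parameters in $m=(p^2-1,\,r^2-1,\,\xi_1,\,\xi_2)^T$, with external penalty $m^TW_0^{-1}m$. With $M_\perp=(M_1,M_2)$ and $Y=(M_3,M_4,D)$, define

$$
F=M_\perp^TC^{-1}M_\perp,\qquad T=F^{-1}M_\perp^TC^{-1}Y,\qquad W^{-1}=W_0^{-1}+Y^TC^{-1}Y-T^TFT .
$$

The matrix $W\le W_0$ is the covariance of $m$ in the linear fit. Writing $|v|_F^2=v^TFv$ and completing the square,

$$
\chi_r^2=\big|\,d+(pr-1)\,e_\delta+Tm\,\big|_F^2+m^TW^{-1}m . \tag{14}
$$

With all the external parameters fixed this becomes $\chi^2_{\rm fix}(\delta)=|d|^2_F$. We denote the largest eigenvalue of $F$ by $\sigma_\delta^{-2}$, so that $\sigma_\delta$ is the best resolution of the fixed-parameter fit. Finally, let

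$$
Q(\delta)=d^T\big(F^{-1}+T_\delta WT_\delta^T\big)^{-1}d,\qquad T_\delta=T+\tfrac12\,e_\delta\,(1,1,0,0). \tag{15}
$$

**Result 2.** *Fix $n>0$. Let $w^2=W_{11}+W_{22}-2W_{12}$ and assume that $h\equiv n\max(\sqrt{W_{11}},\sqrt{W_{22}})<1$. At every $\delta$ for which either $\chi^2_{\rm prof}$ or $Q$ is at most $n^2$,*

$$
\Big|\chi_{\rm prof}(\delta)-\sqrt{Q(\delta)}\Big|\le\frac{n^2w^2}{8(1-h)\,\sigma_\delta}. \tag{16}
$$

*Proof.* We have the identity

$$
pr-1=\tfrac12(m_1+m_2)-\tfrac12(p-r)^2 .
$$

Dropping the last term turns eq. (14) into $\chi_Q^2=|d+T_\delta m|_F^2+m^TW^{-1}m$, whose minimum over $m$ is $Q$.

On the ellipsoid $m^TW^{-1}m\le n^2$ we have $p^2,r^2\ge1-h$ and $|m_1-m_2|\le nw$. Hence

$$
(p-r)^2=\frac{(m_1-m_2)^2}{(p+r)^2}\le\frac{n^2w^2}{4(1-h)} .
$$

Since $|e_\delta|_F\le1/\sigma_\delta$, the functions $\chi_r$ and $\chi_Q$ differ there by at most the right-hand side of eq. (16). The smaller of their two minima is at most $n$, so it is reached inside the ellipsoid. Evaluating the other function at that point proves the claim. ∎

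Taken as Gaussian, the errors of Tab. 1 give $w\le0.093$, and $h\le0.16$ for $n=3$. For $\sigma_\delta=7^\circ$, eq. (15) then reproduces the significance of the reduced fit to within $0.1\sigma$ throughout the $3\sigma$ region.

Eq. (15) resembles the covariance-matrix method of Ref. [3], which was criticized in Ref. [5] for leaving the clones at fixed positions. Here the covariance depends on the tested value of $\delta$, and eq. (16) holds at the intrinsic clone as well as near $\bar\delta$.

### 6.1 The solar sector

By eq. (5), any point $x$ equals $k$ times the point with $\alpha=\beta=1$, the same $\delta$, and an atmospheric angle $\theta_{23}'$, where

$$
k=\beta c_{23}^2+\alpha s_{23}^2,\qquad \tan^2\theta_{23}'=\frac{\alpha}{\beta}\tan^2\theta_{23}. \tag{17}
$$

Changes in $\theta_{12}$, $\Delta m^2_{21}$ and $\theta_{13}$ are therefore equivalent to a relabelling of $\theta_{23}$ and a common rescaling of the signal. If $\theta_{23}$ is left free, their present errors amount to one normalization error of 1.7%.

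The solar effect can also be bounded in terms of event numbers. The residual spectrum in $\chi_Q^2$ is $M_\perp d+Y_\delta m$, with $Y_\delta=Y+\frac12M_\perp e_\delta(1,1,0,0)$. Switch on one more source of error, which shifts $m$ by $tv$ at the cost $t^2$. At the new minimum write $Q_{\rm on}=\chi_1^2+t^2$. Setting $t=0$ there gives $\sqrt{Q_{\rm off}}\le\chi_1+|t|\,\|Y_\delta v\|$. The Cauchy–Schwarz inequality then yields

$$
Q_{\rm on}(\delta)\ge\frac{Q_{\rm off}(\delta)}{1+\|Y_\delta v\|^2}. \tag{18}
$$

For the solar error, $v=(\sigma_\beta,0,0,0)^T$ and

$$
(Y_\delta v)_i=\sigma_\beta\,{\rm Re}\sum_c\int dE\,\Phi_{ic}\,(a\bar u)^*\,\psi(\delta),
$$

where $\psi(\delta)$ is evaluated at $m=0$. The square of this quantity is at most $\sigma_\beta^2\,(M_3)_i\,N_i(\delta)$. Let $N_\odot=\sum_i(M_3)_i$ be the number of events due to the solar amplitude alone, and let $R=\max_iN_i(\delta)/\bar N_i$. Then, at any facility and for every $\delta$,

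$$
Q_{\rm on}(\delta)\ge\frac{Q_{\rm off}(\delta)}{1+\sigma_\beta^2\,R\,N_\odot}. \tag{19}
$$

For a narrow beam at the first vacuum maximum, $N_\odot$ is 2.2% of the atmospheric term and $R<1.9$. With 4000 events from the atmospheric term, the loss in $Q$ is at most about 8%.

This gives a general bound behind the numerical finding of Refs. [5, 9] that the solar errors matter little. The large losses found in Ref. [9] without any solar input arise at values of $\Delta m^2_{21}$ several times the measured one, where the bound (4) is no longer small.

### 6.2 The atmospheric sector

Let only $\theta_{23}$ vary, so that the reduction of Sect. 4 is exact. Then $m=(s_{23}^2-\bar s_{23}^2)\,v$, with $v=(-1/\bar c_{23}^2,\,1/\bar s_{23}^2,\,0,\,0)^T$. Result 2 applies with $W=\sigma^2vv^T$, where

$$
\sigma^{-2}=\sigma_{\rm ext}^{-2}+\sigma_{\rm app}^{-2},\qquad \sigma_{\rm app}^{-2}=\|Yv\|^2-|Tv|_F^2 .
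$$

Here $\sigma_{\rm ext}$ is the external error on $s_{23}^2$. The term $\sigma_{\rm app}^{-2}$ measures the change of the spectrum that the interference terms cannot imitate, as in Ref. [17].

With $\tau_\delta=T_\delta v=Tv+2e_\delta\cos2\bar\theta_{23}/\sin^22\bar\theta_{23}$, eq. (15) becomes

$$
Q(\delta)=\chi^2_{\rm fix}(\delta)-\frac{\sigma^2\,(d^TF\tau_\delta)^2}{1+\sigma^2|\tau_\delta|_F^2}\;\ge\;\frac{\chi^2_{\rm fix}(\delta)}{1+\sigma^2|\tau_\delta|_F^2}. \tag{20}
$$

Equality holds when $d$ is parallel to $\tau_\delta$, and this always happens for some $\delta$. Indeed, $d$ is proportional to $\big(-\sin\frac{\delta+\bar\delta}{2},\,\cos\frac{\delta+\bar\delta}{2}\big)$. This vector changes sign under $\delta\to\delta+2\pi$, while $\tau_\delta$ is periodic, so their cross product has a zero. If the zero is at $\bar\delta$, the ratio $Q/\chi^2_{\rm fix}$ reaches the bound as a limit. We have thus shown:

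**Result 3.** *Fix a tolerance $f>0$, and require $Q(\delta)\ge\chi^2_{\rm fix}(\delta)/(1+f)$ for all $\delta$. The condition*

$$
\frac1{\sigma_{\rm ext}^2}\;\ge\;\frac{|\tau_\delta|_F^2}{f}-\frac1{\sigma_{\rm app}^2} \tag{21}
$$

*is sufficient when $|\tau_\delta|_F$ is replaced by its maximum over $\delta$, and necessary when it is replaced by its minimum. For $\bar\theta_{23}=45^\circ$ the two conditions coincide.*

The same argument applies to $\Delta m^2_{ee}$ in the reduced fit, with $v=(0,0,1,0)^T$. In that case $\tau_\delta=Tv$ does not depend on $\delta$, and eq. (21) is necessary and sufficient for any $\bar\theta_{23}$.

Eq. (21) replaces the T2K-I benchmark of Ref. [5] by a condition valid for every facility. It has two regimes.

- **Two total rates**, as in the $\beta$-Beam and Super-Beam appearance samples of Ref. [5]. The columns $M_1,M_2$ span the data space, so $\sigma_{\rm app}^{-2}=0$. Also $|\tau_\delta|_F=\|Y_\delta v\|\equiv1/\sigma_{\rm int}$, where $\sigma_{\rm int}$ is the error that the two rates would give on the parameter if $\delta$ were known. External input is then indispensable, at the level $\sigma_{\rm ext}\le\sqrt f\,\sigma_{\rm int}$.
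- **Spectral information** such that $\sigma_{\rm app}^2\max_\delta|\tau_\delta|_F^2\le f$. The right-hand side of eq. (21) is not positive, and no external input is needed. For $\theta_{23}$ with purely statistical errors, this condition is independent of the exposure.

## 7. CP-violation discovery potential

The critical values of the profile $\Delta\chi^2$ depend on the unknown true $\theta_{23}$ [14]. On the cone this can be avoided, because a given value of $\delta$ implies the *linear* relation $x_2\cos\delta-x_1\sin\delta=0$. Following Fieller's construction for a ratio of Gaussian means [20], we define

$$
Z(\delta)=\frac{n_\delta^T\hat x}{\sqrt{n_\delta^TG^{-1}n_\delta}},\qquad n_\delta=(-\sin\delta,\cos\delta,0,0)^T . \tag{22}
$$

**Result 4.** *Let the data and the external measurements fluctuate according to the Gaussian model of the reduced fit. In the true sector, $Z(\delta_{\rm true})$ is a standard normal variable for all true values of $\delta$, $\theta_{12}$, $\theta_{13}$, $\theta_{23}$ and $\Delta m^2_{21}$.*

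*Proof.* The vector $\hat x$ is a linear least-squares estimator. It is therefore Gaussian, with mean $x_{\rm true}$ and covariance $G^{-1}$. At the true $\delta$ we have $n_\delta^Tx_{\rm true}=0$, whatever $p$ and $r$ are. ∎

Suppose that CP violation is claimed when $|Z(0)|>n$ in every sector. Since one of the sectors is the true one, the probability of a false claim is at most that of an $n\sigma$ Gaussian fluctuation. If the true spectrum differs from the linear model by a fixed vector of norm $\epsilon$, the mean of $Z$ moves by at most $\epsilon$, and the threshold $n+\epsilon$ restores the guarantee.

The same variable bounds the usual sensitivity. Minimize eq. (9) over the whole hyperplane $x_2=0$, which contains all the CP-conserving points. For data without fluctuations, in the true sector, this gives

$$
\min\big[\chi^2_{\rm prof}(0),\,\chi^2_{\rm prof}(\pi)\big]\;\ge\;Z(0)^2=\frac{\sin^2\bar\delta}{(G^{-1})_{22}} . \tag{23}
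$$

If $G>0$ without the term $\Pi$, this bound covers both octants at once.

The test does not use the cone constraint, so it can be less powerful than the profile test. The cost is easily computed in vacuum, at fixed $\xi$, when the responses and $C$ are symmetric under $\nu\leftrightarrow\bar\nu$. Then $M_2$ is odd under the exchange and the other columns are even, so $(G^{-1})_{22}=1/F_{22}$. If $\delta'$ is the distance from $\bar\delta$ to the nearest CP-conserving value,

$$
\frac{\min[\chi^2_{\rm fix}(0),\,\chi^2_{\rm fix}(\pi)]}{Z(0)^2}=1+\frac{F_{11}}{F_{22}}\tan^2\frac{\delta'}{2}. \tag{24}
$$

For $\delta'=30^\circ$ and $F_{11}\le F_{22}$, the test loses at most 7% in $\chi^2$ with respect to a fit in which all the other parameters are known.

## 8. Conclusions

We have treated the errors on all the external parameters together, for an arbitrary long-baseline appearance experiment. Up to the remainder (10), the fit is a least-squares problem on a light cone.

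For that problem, the clones seen to move and multiply in Ref. [5] never give more than eight solutions, and the profile in $\delta$ follows from a quartic equation. The loss of sensitivity is given by eq. (15), with the error bound (16). The solar contribution is limited by eq. (19), and the precision required in the atmospheric sector is fixed by eq. (21). External atmospheric input is necessary for counting experiments, but not for all facilities. CP conservation can be tested at a guaranteed confidence level without knowing the true mixing angles.

The results assume a Gaussian $\chi^2$ with fixed covariance and fixed backgrounds. Disappearance data enter only as Gaussian constraints in each sector, and the $\nu_\tau$ channels are not included. We have not proved the bound on the number of minima for a Poisson likelihood or for a general non-Gaussian $\theta_{23}$ profile. Sensitivities for a specific detector, and the constants $\gamma_1$ and $\gamma_2$, require its response functions and have not been evaluated here.

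## Appendix A: the bound on the amplitude

We treat $\nu_\mu\to\nu_e$. Antineutrinos follow from $V\to-V$, $z\to z^*$. The transition $\nu_e\to\nu_\mu$ follows from $z\to z^*$ and the reversed profile.

Rotate the flavour basis by $\theta_{23}$, $\delta$ and $\theta_{13}$, and subtract $s_{12}^2\Delta m^2_{21}/2E$ from the diagonal. At position $l$ the Hamiltonian is

$$
H=\begin{pmatrix}0&\kappa&0\\ \kappa&\mu&0\\0&0&\lambda\end{pmatrix}+V(l)\,\hat e\hat e^T,\qquad \hat e=(c_{13},0,s_{13})^T .
$$

The initial state is $\Psi(0)=(-s_{13}s_{23}e^{-i\delta},\,c_{23},\,c_{13}s_{23}e^{-i\delta})^T$, and $\psi=\hat e^T\Psi$.

Let $\phi=\Lambda\Psi$, with $\Lambda={\rm diag}(c_{13},\,c_{13}\kappa,\,s_{13})$. Then $\psi=\phi_1+\phi_3$, $\phi(0)=(-z,u,z)^T$, and

$$
i\phi_1'=\phi_2+(1-q)V\psi,\qquad i\phi_2'=\kappa^2\phi_1+\mu\phi_2,\qquad i\phi_3'=\lambda\phi_3+qV\psi . \tag{A.1}
$$

The system is linear and its coefficients contain only $q,\kappa^2,\mu,\lambda,V$. This proves eq. (3).

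We now vary $(q,\kappa^2,\mu)$ at fixed $u,z$. Let $S(L,l)$ be the unitary evolution generated by $H$. Define the unit row vector $\theta(l)=\hat e^TS(L,l)$ and $\rho=\theta\Lambda^{-1}$. Variation of constants in eq. (A.1) gives

$$
d\psi(L)=-i\int_0^L dl\,\Big[(\rho_3-\rho_1)V\psi\;dq+\rho_2\phi_1\;d\kappa^2+\rho_2\phi_2\;d\mu\Big]. \tag{A.2}
$$

To bound the factors, set $\theta_\parallel=c_{13}\theta_1+s_{13}\theta_3$ and $\theta_\perp=c_{13}\theta_3-s_{13}\theta_1$. The equation $\theta'=i\theta H$ gives

$$
\theta_2'=i\mu\,\theta_2+i\kappa\,\theta_1,\qquad \theta_\perp'=ic_{13}^2\lambda\,\theta_\perp+is_{13}\,(c_{13}\lambda\,\theta_\parallel-\kappa\,\theta_2).
$$

Both functions vanish at $l=L$, and the first term in each equation only rotates the phase. Using $|\theta_1|\le1$ and $|\theta_\parallel|^2+|\theta_2|^2\le1$, we obtain

$$
|\rho_2|=\frac{|\theta_2|}{c_{13}\kappa}\le\frac{L-l}{c_{13}},\qquad |\rho_3-\rho_1|=\frac{|\theta_\perp|}{s_{13}c_{13}}\le\omega\,(L-l). \tag{A.3}
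$$

Since $\psi(L)=u\rho_2(0)+z[\rho_3(0)-\rho_1(0)]$, the same bounds applied to a baseline $l$ give $|\psi(l)|\le Al$. The norm of $\Lambda^{-1}\phi$ is conserved and equals $K$, so $|\phi_1|\le c_{13}K$ and $|\phi_2|\le c_{13}\kappa K$.

We insert these estimates in eq. (A.2) and use $\int_0^L(L-l)\,l\,dl=L^3/6$ and $\int_0^L(L-l)\,dl=L^2/2$. Integration along the segment in $(q,\kappa^2,\mu)$ gives eq. (4). ∎

## Appendix B: the number of minima

The argument adapts to the cone the method by which Martínez [21] showed that a quadratic function on a sphere has at most one local minimum that is not global. General quadrics are studied in Ref. [22]. The proof below is self-contained.

**Normal form.** Diagonalize $G$ and $J$ simultaneously, and rescale $J$. The problem becomes the minimization of $|y-\hat y|^2$ on

$$
y_0^2=\sum_{k=1}^3g_ky_k^2,\quad y_0\ge0,\qquad J={\rm diag}(1,-g_1,-g_2,-g_3),\quad g_1\ge g_2\ge g_3>0 .
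$$

Assume first the generic conditions $g_1>g_2$ and $\hat y_1\hat y_2\ne0$.

If the apex is a local minimum, then $\hat y\cdot y\le0$ on the whole cone. The function then increases along every generator, and there is no other minimum.

A local minimum away from the apex satisfies

$$
\mathcal H\,y=\hat y,\qquad \mathcal H=1+\zeta J,
$$

for some multiplier $\zeta$. In addition, $\mathcal H$ is positive semidefinite on the three-dimensional tangent space $(Jy)^\perp$. Genericity excludes $\zeta=1/g_1$ and $\zeta=1/g_2$, which leaves three cases.

**Case $\zeta<1/g_1$.** Every $y'$ on the cone satisfies

$$
|y'-\hat y|^2-|y-\hat y|^2=(y'-y)^T\mathcal H\,(y'-y)=|y'-y|^2-2\zeta\,y^TJy' .
$$

For $0<\zeta<1/g_1$ we have $\mathcal H>0$. For $\zeta\le0$ we use $y^TJy'\ge0$, which holds for any two vectors on the forward cone. In both situations $y$ is the unique global minimum. This case gives at most one point.

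**Case $\zeta>1/g_2$.** Here $\mathcal H$ is negative on a two-dimensional subspace. That subspace meets the tangent space in at least a line, so there is no minimum.

**Case $1/g_1<\zeta<1/g_2$.** Here $\mathcal H$ is invertible and has exactly one negative eigenvalue. Let $\Sigma=(Jy)^T\mathcal H^{-1}(Jy)$. The vector $\mathcal H^{-1}Jy$ is $\mathcal H$-orthogonal to the tangent space, and its $\mathcal H$-square is $\Sigma$. If $\Sigma>0$, the negative direction must lie in the tangent space, and $y$ is not a minimum. If $\Sigma<0$, $\mathcal H$ is positive on the tangent space, and $y$ is a strict minimum.

Put $y(\zeta)=\mathcal H^{-1}\hat y$ and $\Gamma(\zeta)=y(\zeta)^TJy(\zeta)$. Differentiation gives $\Gamma'=-2\Sigma$, so a minimum requires $\Gamma=0$ and $\Gamma'\ge0$. In the increasing variable $s=\zeta/(1+\zeta)$,

$$
(1+\zeta)^2\,\Gamma=\hat y_0^2-\varphi(s),\qquad \varphi(s)=\sum_{k=1}^3\frac{g_k\,\hat y_k^2}{[1-(1+g_k)s]^2}. \tag{B.1}
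$$

The conditions become $\varphi=\hat y_0^2$ and $\varphi'\le0$ on the interval $I=\big(\frac1{1+g_1},\frac1{1+g_2}\big)$. The function $\varphi$ is strictly convex on $I$, so at most one point satisfies them. The three cases together give at most two minima.

**Existence of the clone.** The function $\varphi$ diverges at both ends of $I$, and $y_0=\hat y_0/(1+\zeta)$. A minimum with $s\in I$ therefore exists if

$$
\hat y_0>0\qquad\text{and}\qquad\min_I\varphi<\hat y_0^2, \tag{B.2}
$$

and it lies at the smaller root. It does not exist if $\hat y_0\le0$ or if $\min_I\varphi>\hat y_0^2$. To the left of $I$, $\varphi$ increases from $0$ to $\infty$. For $\hat y_0>0$ the root there gives the global minimum, so the minimum in $I$ is a distinct clone.

**Non-generic data.** Suppose that there were three strict local minima, or three components of a region $\chi_r^2<{\rm const}$. We could then find three disjoint bounded open subsets of the cone, each containing a point where $\chi_r^2$ is lower than its minimum on the boundary. This property survives a small change of $G$ and $\hat x$, which can be chosen to make the problem generic. Each subset would then contain a local minimum, contradicting the generic case. This proves Result 1. ∎
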